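\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spn}{span}

\title{Hermite--Joubert Normal Forms of Large Degree in Odd Characteristic}
\author{Claude}
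\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hermite--Joubert problem asks for which $n$ every separable field extension of degree $n$ has a generator $y$ with $\Tr(y)=\Tr(y^3)=0$, or more generally with $\Tr(y)=\Tr(y^e)=0$. The classical positive cases are $n=5$ and $n=6$. In this paper we give a positive answer in arbitrarily large degree. If $q\equiv 1\pmod 4$ is a power of $p$, we show that the generator exists for $e=(q+1)/2$ and every $n\equiv 2\pmod 4$ with $n\geq 6$, over every infinite field of characteristic $p$. For the original exponent $e=3$ in characteristic $5$, we determine exactly the residue classes of $n$ modulo $20$ on which the answer is always positive: there are twelve of them. They contain infinitely many degrees for which the answer in characteristic $0$ is negative. The proofs intersect a maximal isotropic subspace of a scaled trace form with its image under Frobenius.
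\end{abstract}

\maketitle

\section{Introduction}

\subsection{Normal Forms of Equations}\label{ss:normalforms}

Let $L/K$ be a separable field extension of degree $n$, and write $\Tr$ for the trace from $L$ to $K$. A classical goal of the theory of equations is to choose a generator of $L$ whose minimal polynomial is as simple as possible, without enlarging $K$. Hermite \cite{Her61} for $n=5$ and Joubert \cite{Jou67} for $n=6$ showed that one can remove the terms of degrees $n-1$ and $n-3$. Outside of characteristic $3$, this amounts to finding a generator $y$ with $\Tr(y)=\Tr(y^3)=0$. Modern proofs are due to Coray \cite{Cor87} and Kraft \cite{Kra06}; Joubert's theorem requires the characteristic to be different from $2$ \cite{Rei14}. The case $e=3$ of the following question is known as the \emph{Hermite--Joubert problem}. Other prime exponents are studied in \cite{Rei99,BR17}.

\begin{question}\label{q:hj}
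Fix a characteristic and an exponent $e\geq 3$. For which $n$ does every separable extension $L/K$ of degree $n$ have a generator $y$ with $\Tr(y)=\Tr(y^e)=0$?
\end{question}

Earlier work on degrees $n\geq 7$ has gone in two directions.
\begin{itemize}
\item There are counterexamples. For $e$ prime and in characteristic $0$, Reichstein \cite{Rei99} showed that the degrees $n=e^a$ and $n=e^a+e^b$ with $a>b\geq 0$ must be excluded. For $e=3$, Nguyen \cite{Ngu17} also excluded the sums of three distinct powers of $3$.
\item There is a criterion, due to Brassil and Reichstein \cite{BR17}, for $y$ to exist after an extension of $K$ of degree prime to $e$. When $e=3$, the Cassels--Swinnerton-Dyer conjecture would make this extension unnecessary. That conjecture was recently proved for cubic surfaces \cite{AS26}, but here it is needed in dimension $n-3$.
\end{itemize}
We know of no published positive answer to the Hermite--Joubert problem for any $n\geq 7$, apart from the degenerate situation in which the characteristic divides $3n$. Our first result gives a positive answer to Question~\ref{q:hj} over infinite fields for an infinite family of degrees and exponents, in every odd characteristic.

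\begin{theorem}\label{thm:intro-general} (see Theorem~\ref{thm:unirational})
Let $K$ be an infinite field of odd characteristic $p$, and let $q\equiv 1\pmod 4$ be a power of $p$. If $n\geq 6$ and $n\equiv 2\pmod 4$, then every separable extension $L/K$ of degree $n$ has a generator $y$ such that
\[
\Tr(y)=\Tr\bigl(y^{(q+1)/2}\bigr)=0.
\]
Moreover, the projective variety defined by these two equations is unirational over $K$.
\end{theorem}

Taking $q=5,9,13,25,37$ gives the prime exponents $e=3,5,7,13,19$. In particular, in characteristic $5$ Joubert's theorem extends from $n=6$ to all larger $n\equiv 2\pmod 4$. For the cubic exponent we can treat some odd degrees as well, and the resulting congruence condition is the best possible one modulo $20$.

\begin{theorem}\label{thm:intro-five} (see Theorems~\ref{thm:five} and \ref{thm:sharp})
Let $n\geq 6$ satisfy
\begin{equation}\label{eq:classes}
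n\equiv 0,\,2,\,5,\,6,\,10,\,11,\,13,\,14,\,15,\,17,\,18\text{ or }19 \pmod{20}.
\end{equation}
Then every separable extension of degree $n$ of a field of characteristic $5$ has a generator whose minimal polynomial has the form
\[
T^n+a_2T^{n-2}+a_4T^{n-4}+a_5T^{n-5}+\dots+a_n.
\]
Each of the other eight residue classes modulo $20$ contains infinitely many $n$ for which this statement is false.
\end{theorem}

The multiples of $5$ are the degenerate cases mentioned above. The first substantial new degrees are $n=11,13,14,17,18,19$.

\begin{remark}
Neither theorem is the reduction of a statement in characteristic $0$. Theorem~\ref{thm:intro-five} applies to the degrees $n=82\cdot 3^b=3^{b+4}+3^b$, which are prime to $5$ and which are counterexamples in characteristic $0$ by \cite{Rei99}. The variety in Theorem~\ref{thm:intro-general} is of general type once $q\geq 2n-1$; see Remark~\ref{rmk:generaltype}.
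\end{remark}

\begin{remark}
We do not answer Question~\ref{q:hj} in full. Our method says nothing in characteristic $0$, and it does not decide the remaining individual degrees within the eight classes excluded from \eqref{eq:classes}.
\end{remark}

\subsection{Frobenius Quadratic Spaces}\label{ss:method}

A nonzero solution of the equations in Theorem~\ref{thm:intro-general} can be written down by linear algebra. Let $L=K(x)$, let $f$ be the minimal polynomial of $x$, and put $n=2m$. Euler's identity \cite[III, \S6]{Ser79} states that
\begin{equation}\label{eq:euler}
\Tr\bigl(x^i/f'(x)\bigr)=0\qquad\text{for }0\leq i\leq n-2.
\end{equation}
Suppose that $A,B\in K[T]$ are nonzero polynomials of degree less than $m$ with
\begin{equation}\label{eq:linear}
A(x)\,f'(x)^{(q-1)/2}=B(x^q),
\end{equation}
and set $y=A(x)^2/f'(x)$. Then $\Tr(y)=0$ by \eqref{eq:euler}. The element $y^{(q+1)/2}=A(x)^qB(x^q)/f'(x)^q$ is a $K$-linear combination of the $q$th powers of the elements in \eqref{eq:euler}, so it has trace zero too.

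Now \eqref{eq:linear} is a system of $n$ homogeneous linear equations in $n$ unknowns, so one would not expect a nonzero solution. The key observation is that its determinant vanishes identically when $q\equiv 1\pmod 4$ and $m$ is odd. To see why, we use the following structure.

\begin{defn}\label{def:fqs}
Let $K$ have odd characteristic $p$ and let $q$ be a power of $p$. A \emph{Frobenius quadratic space} over $K$ is a finite-dimensional $K$-vector space $V$, with a nondegenerate symmetric bilinear form $\ip{\cdot}{\cdot}$ and an additive map $F\colon V\to V$, such that
\[
F(cv)=c^qF(v)\quad\text{and}\quad \ip{Fu}{Fv}=\ip{u}{v}^q\qquad(c\in K,\ u,v\in V).
\]
\end{defn}

The proof of Theorem~\ref{thm:intro-general} then has three steps.
\begin{enumerate}
\item If $\dim V=2m$ and $\Lambda\subset V$ is a totally isotropic subspace of dimension $m$, then the parity of $\dim(\Lambda\cap F\Lambda)$ depends only on $V$. When it is odd, there is a nonzero $z\in\Lambda\cap F\Lambda$, and this vector satisfies $\ip{z}{z}=\ip{z}{Fz}=0$.
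\item The trace form of $L$ usually has no such subspace over $K$, but by \eqref{eq:euler} the scaled form $\Tr(ab/f'(x))$ always does. The scaled form still carries a Frobenius map, and the scaling factor disappears from the equations after substituting $y=z^2/f'(x)$.
\item As $\Lambda$ moves in an affine space, the resulting elements $y$ are Zariski dense among all solutions. This provides a solution that generates $L$.
\end{enumerate}

The relative position of an isotropic subspace and its Frobenius image is familiar from the work of Deligne and Lusztig \cite{DL76} and from Ogus's characteristic subspaces \cite{Ogu79}, and step (1) rests on the same linear algebra. The isotropic subspace in step (2) expresses the classical fact that $2m$ points on a rational normal curve in $\PP^{m-1}$ are self-associated; see \cite{EP00}. Maximal isotropic subspaces of the trace form, defined over auxiliary extensions, are used to simplify equations in \cite{Wol20}. Other simplifications special to characteristic $p$ were found by Edens and Reichstein \cite{ER23,ER25}.

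\subsection{Outline of the Paper}
Section~\ref{sec:fqs} contains the linear algebra of Frobenius quadratic spaces. Section~\ref{sec:trace} applies it to scaled trace forms and proves Theorem~\ref{thm:intro-general}. Section~\ref{sec:five} proves both halves of Theorem~\ref{thm:intro-five}, except for a count over finite fields which is given in Appendix~\ref{app:finite}.

\subsection{Notation and Terminology}
Throughout, $K$ is a field of odd characteristic $p$, $k$ is an algebraic closure of $K$, and $q$ is a power of $p$. We do not assume that $K$ contains $\FF_q$. The quadratic character of $\FF_q^\times$ is denoted by $\chi$.

For a vector space $V$ over $K$, we put $V_k=V\otimes_Kk$ and write $\PP(V)$ for the projective space of lines in $V$. A \emph{Lagrangian} in a nondegenerate quadratic space of dimension $2m$ is a totally isotropic subspace of dimension $m$. A variety is \emph{unirational over $K$} if it receives a dominant $K$-rational map from an affine space; this map may be inseparable.

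For an \'etale $K$-algebra $L$ of degree $n$ we fix an isomorphism $L_k\cong k^n$ and write $a_1,\dots,a_n$ for the coordinates of $a\in L_k$. Thus $\Tr(a)=\sum a_i$, and $a\in L$ generates $L$ if and only if the $a_i$ are distinct.

\section{Frobenius quadratic spaces}\label{sec:fqs}

\subsection{Definitions and Examples}

Let $V$ be a Frobenius quadratic space over $K$. For a field extension $K'/K$, the rule $F(v\otimes c)=Fv\otimes c^q$ makes $V\otimes_KK'$ a Frobenius quadratic space over $K'$. For a subspace $W\subset V$, we write $FW$ for the $K$-span of the image of $W$ under $F$. Comparing Gram determinants shows that $F$ carries a basis of $V$ to a basis of $V$. Hence $\dim FW=\dim W$, the formation of $FW$ commutes with field extension, and $F$ is bijective on $V_k$. If $\Lambda$ is a Lagrangian then so is $F\Lambda$.

We will use three standard facts. They can be found in \cite{Lan56}, \cite[IV, \S1.7]{Ser73} and \cite[Chapter III]{Che54} respectively.

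\begin{fact}\label{fact:standard}
\leavevmode
\begin{enumerate}
\item If $F$ is a bijective $q$-semilinear endomorphism of a finite-dimensional $k$-vector space $W$, and $W_0$ is the $\FF_q$-vector space of its fixed vectors, then $W=W_0\otimes_{\FF_q}k$.
\item A nondegenerate quadratic space over $\FF_q$ is determined by its dimension and its determinant modulo squares, and both determinants occur in every positive dimension. A plane of determinant $d$ is hyperbolic if $\chi(-d)=1$ and anisotropic otherwise.
\item The variety of Lagrangians in a nondegenerate quadratic space of dimension $2m>0$ over $k$ is the disjoint union of two irreducible components, which are exchanged by any reflection. Two Lagrangians lie in the same component if and only if the dimension of their intersection is congruent to $m$ modulo $2$.
\end{enumerate}
\end{fact}

Let $V_0\subset V_k$ be the set of vectors fixed by $F$. The bilinear form takes values in $\FF_q$ on $V_0$, so by Fact~\ref{fact:standard}(1), $V_0$ is a nondegenerate quadratic space over $\FF_q$ with $V_k=V_0\otimes_{\FF_q}k$.

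\begin{defn}\label{def:sign}
If $\dim V=2m$, the \emph{sign} of $V$ is
\[
\varepsilon(V)=(-1)^m\,\chi\bigl((-1)^m\det V_0\bigr).
\]
\end{defn}

The sign is multiplicative in orthogonal sums and is unchanged by algebraic extension of $K$. When $m=1$, it equals $1$ if $V_0$ is anisotropic and $-1$ if $V_0$ is hyperbolic.

\begin{example}\label{ex:scaled}
Let $L$ be an \'etale $K$-algebra of degree $n$ and let $w\in L^\times$. Let $L_w$ denote the vector space $L$ equipped with
\[
\ip{a}{b}=\Tr(wab),\qquad F(a)=w^{(q-1)/2}a^q.
\]
Since $\ip{Fa}{Fb}=\Tr(w^qa^qb^q)=\ip{a}{b}^q$, this is a Frobenius quadratic space. The same formulas hold on $L_k=k^n$. Choose $s_i\in k$ with $s_i^2=w_i$, and give $z\in L_k$ the \emph{standard coordinates} $Z_i=s_iz_i$. In these coordinates the form is the dot product, and $F$ raises each coordinate to the $q$th power, because $s_iw_i^{(q-1)/2}z_i^q=Z_i^q$. Thus the fixed space is $\FF_q^n$ with the dot product, which has determinant $1$. For $n=2m$ we obtain
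\begin{equation}\label{eq:sign-even}
\varepsilon(L_w)=\bigl(-\chi(-1)\bigr)^m.
\end{equation}
This is $-1$ exactly when $q\equiv 1\pmod 4$ and $n\equiv 2\pmod 4$. Finally, if $y=wz^2$ then $y_i=Z_i^2$, so
\begin{equation}\label{eq:powersums}
\ip{z}{F^jz}=\sum_iZ_i^{1+q^j}=\Tr\bigl(y^{(1+q^j)/2}\bigr)\qquad\text{for }j\geq 0.
\end{equation}
\end{example}

\begin{example}\label{ex:tracezero}
Suppose instead that $n=2m+1$ is prime to $p$, and take $w=1$. The subspace $L^0=\ker(\Tr)$ is stable under $F$. It is the orthogonal complement of the fixed vector $1$, and $\ip{1}{1}=n\neq 0$. So $L^0$ is a Frobenius quadratic space whose fixed space has determinant $n$ modulo squares, and
\begin{equation}\label{eq:sign-odd}
\varepsilon(L^0)=(-1)^m\chi\bigl((-1)^mn\bigr).
\end{equation}
\end{example}

\subsection{Parity}

\begin{proposition}\label{prop:parity}
Let $V$ be a Frobenius quadratic space of dimension $2m$ over $K$.
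\begin{enumerate}
\item Every Lagrangian $\Lambda\subset V$ satisfies $(-1)^{\dim(\Lambda\cap F\Lambda)}=\varepsilon(V)$.
\item There is a Lagrangian $\Lambda\subset V_k$ with $\dim(\Lambda\cap F\Lambda)\leq 1$.
\item If $\Lambda$ is a Lagrangian and $z\in\Lambda\cap F\Lambda$, then $\ip{z}{z}=\ip{z}{Fz}=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (3), both $z$ and $Fz$ lie in the totally isotropic subspace $F\Lambda$. For (1) and (2) we may assume that $K=k$ and $m>0$.

By Fact~\ref{fact:standard}(2), we can write $V_0=P_1\perp\dots\perp P_m$, where the $P_j$ are planes and $P_1,\dots,P_{m-1}$ are anisotropic. Each $P_j\otimes k$ contains exactly two isotropic lines; let $\ell_j$ be one of them. If $P_j$ is hyperbolic then $F\ell_j=\ell_j$. If $P_j$ is anisotropic then $F\ell_j\neq\ell_j$, since a line stable under $F$ contains a nonzero fixed vector. The Lagrangian $\Lambda_1=\bigoplus_j\ell_j$ therefore satisfies
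\[
\dim(\Lambda_1\cap F\Lambda_1)=\dim(\ell_m\cap F\ell_m)=
\begin{cases}0&\text{if }\varepsilon(V)=1,\\ 1&\text{if }\varepsilon(V)=-1.\end{cases}
\]
This proves (2), and it proves (1) for $\Lambda_1$.

For Lagrangians $\Lambda$ and $\Lambda'$, let $\delta(\Lambda,\Lambda')\in\ZZ/2$ be the class of $m-\dim(\Lambda\cap\Lambda')$. Fact~\ref{fact:standard}(3) gives $\delta(\Lambda,\Lambda'')=\delta(\Lambda,\Lambda')+\delta(\Lambda',\Lambda'')$. As $F$ is a semilinear bijection, we also have $\delta(F\Lambda,F\Lambda')=\delta(\Lambda,\Lambda')$. Hence
\[
\delta(\Lambda,F\Lambda)=\delta(\Lambda,\Lambda_1)+\delta(\Lambda_1,F\Lambda_1)+\delta(F\Lambda_1,F\Lambda)=\delta(\Lambda_1,F\Lambda_1),
\]
and (1) follows for every $\Lambda$.
\end{proof}

\subsection{Prescribing the Intersection}

We next show that a general solution of $\ip{z}{z}=\ip{z}{Fz}=0$ comes from a Lagrangian. The relevant open condition is the following.

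\begin{defn}
A vector $z\in V_k$ is \emph{admissible} if $\ip{z}{z}=\ip{z}{Fz}=0$ and $\ip{z}{F^2z}\neq 0$.
\end{defn}

\begin{lemma}\label{lem:admissible}
If $\dim V\geq 5$, then $V_k$ contains an admissible vector.
\end{lemma}

\begin{proof}
Let $W$ be the $k$-vector space with basis $b_i$ for $i\in\ZZ/4$. Define $F(\sum c_ib_i)=\sum c_i^qb_{i+1}$, and let $\ip{b_i}{b_j}$ be $1$ if $j=i+2$ and $0$ otherwise. Then $W$ is a Frobenius quadratic space in which $b_0$ is admissible. By Fact~\ref{fact:standard}(2), the four-dimensional space $W_0$ embeds isometrically in $V_0$. Extending scalars gives an isometric embedding $W\to V_k$ that commutes with $F$, and the image of $b_0$ is admissible.
\end{proof}

\begin{proposition}\label{prop:prescribe}
Suppose that $\dim V=2m$ and $\varepsilon(V)=-1$. For every admissible $z\in V_k$ there is a Lagrangian $\Lambda\subset V_k$ with $\Lambda\cap F\Lambda=kz$.
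\end{proposition}

\begin{proof}
Put $z_-=F^{-1}z$ and $z_+=Fz$. These vectors are isotropic and orthogonal to $z$, while $\ip{z_-}{z_+}^q=\ip{z}{F^2z}\neq 0$. Thus they span a hyperbolic plane $H$, and $z$ is a nonzero isotropic vector in the nondegenerate space $H^\perp$. Let
\[
N=H^\perp\cap z^\perp,\qquad M=N/kz.
\]
Then $M$ is a nondegenerate quadratic space of dimension $2m-4$.

Consider the totally isotropic planes $\Pi_\pm=kz\oplus kz_\pm$. Counting dimensions gives $\Pi_\pm^\perp=N\oplus kz_\pm$, so the inclusions of $N$ induce isometries
\[
\iota_\pm\colon M\xrightarrow{\ \sim\ }\Pi_\pm^\perp/\Pi_\pm.
\]
The map $F$ carries $\Pi_-$ onto $\Pi_+$, and hence carries $\Pi_-^\perp$ onto $\Pi_+^\perp$. Therefore $\varphi=\iota_+^{-1}\circ F\circ\iota_-$ makes $M$ a Frobenius quadratic space. By Proposition~\ref{prop:parity}(2) there is a Lagrangian $U\subset M$ with $\dim(U\cap\varphi U)\leq 1$.

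Let $U_-$ and $U_+$ be the preimages in $N$ of $U$ and $\varphi U$ respectively. The subspace $\Lambda=U_-\oplus kz_-$ is the preimage of $\iota_-(U)$ in $\Pi_-^\perp$, so it is a Lagrangian of $V_k$. Its image $F\Lambda$ is the preimage of $\iota_+(\varphi U)$ in $\Pi_+^\perp$, namely $U_+\oplus kz_+$. Since the sum $N+kz_-+kz_+$ is direct, we find that
\[
\Lambda\cap F\Lambda=U_-\cap U_+.
\]
This space contains $z$ and has dimension $1+\dim(U\cap\varphi U)\leq 2$. Its dimension is odd by Proposition~\ref{prop:parity}(1), so it equals $kz$.
\end{proof}

\section{Trace hypersurfaces}\label{sec:trace}

In this section we assume that $q\geq 5$ and $n\geq 6$, and we put $e=(q+1)/2$. Note that $e\geq 3$ and that both $e$ and $e-1$ are prime to $p$.

\subsection{Basic Properties}

For an \'etale $K$-algebra $L$ of degree $n$, let $X_L\subset\PP(L)$ be the closed subscheme defined by the forms $\Tr(y)$ and $\Tr(y^e)$. Over $k$ it becomes
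\[
X\colon\quad y_1+\dots+y_n=y_1^e+\dots+y_n^e=0.
\]

\begin{lemma}\label{lem:nodes}
The scheme $X$ is an integral hypersurface of degree $e$ in the hyperplane $\sum y_i=0$. It has finitely many singular points, all of which are ordinary double points. In particular, $X$ is not a cone, and the points with distinct coordinates form a dense open subset of $X$.
\end{lemma}

\begin{proof}
The Jacobian matrix of the two equations has rank less than $2$ exactly where all the $y_i^{e-1}$ are equal. After rescaling, such a point has $y_i^{e-1}=1$ for all $i$, so there are finitely many of them. It follows that $X$ is a hypersurface of degree $e$ in $\PP^{n-2}$ with finite singular locus. As $n-2\geq 3$, it is integral.

Let $y$ be a singular point, scaled as above, and write the nearby points as $(y_i(1+t_i))_i$ with $t_n=0$. The linear equation becomes $\sum y_it_i=0$. Since $y_i^e=y_i$, the second equation then becomes
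\[
\binom{e}{2}\sum_iy_it_i^2+(\text{terms of degree at least }3)=0,
\]
with $\binom e2\neq 0$ in $k$. The form $\sum y_it_i^2$ is nondegenerate on $k^n$, the vector $\mathbf 1=(1,\dots,1)$ is isotropic for it, and $\mathbf 1^\perp$ is the hyperplane $\sum y_it_i=0$. The form is therefore nondegenerate on $\mathbf 1^\perp\cap\{t_n=0\}\cong\mathbf 1^\perp/k\mathbf 1$, so $y$ is an ordinary double point.

The vertex of a cone would have multiplicity $e\geq 3$, so $X$ is not a cone. Finally, an integral hypersurface of degree greater than $1$ in $\PP^{n-2}$ lies in none of the hyperplanes $y_i=y_j$.
\end{proof}

\subsection{Unirationality}

We can now prove Theorem~\ref{thm:intro-general}.

\begin{theorem}\label{thm:unirational}
Suppose that $q\equiv 1\pmod 4$ and $n\equiv 2\pmod 4$. For every separable field extension $L/K$ of degree $n$, the variety $X_L$ is unirational over $K$. If $K$ is infinite, then $L$ has a generator $y$ with $\Tr(y)=\Tr(y^e)=0$.
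\end{theorem}

\begin{proof}
Write $n=2m$ and $L=K(x)$, let $f$ be the minimal polynomial of $x$, and put $w=1/f'(x)$. We work in the space $V=L_w$ of Example~\ref{ex:scaled}, which has sign $-1$ by \eqref{eq:sign-even}. Let
\[
\pi\colon\PP(L)\to\PP(L),\qquad z\mapsto wz^2.
\]
This is a morphism defined over $K$, and in standard coordinates on the source it is $(Z_i)\mapsto(Z_i^2)$.

We first construct a rational map to $X_L$ over $K$. By \eqref{eq:euler}, the subspace $\spn(1,x,\dots,x^{m-1})$ is a Lagrangian of $V$. Hence $V$ has a $K$-basis $u_1,\dots,u_m,v_1,\dots,v_m$ with $\ip{u_i}{u_j}=\ip{v_i}{v_j}=0$ and $\ip{u_i}{v_j}=\delta_{ij}$. Let $\bA$ be the affine space over $K$ of skew-symmetric $m\times m$ matrices. For $S=(s_{ij})\in\bA(k)$, the vectors
\[
u_i(S)=u_i+\sum_js_{ij}v_j\qquad(1\leq i\leq m)
\]
span a Lagrangian $\Lambda_S$. These are precisely the Lagrangians transverse to $\spn(v_1,\dots,v_m)$, so $\bA_k$ is identified with a dense open subset of one component $\cG$ of the variety of Lagrangians in $V_k$.

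The subspace $F\Lambda_S$ is its own orthogonal complement. Consequently $\Lambda_S\cap F\Lambda_S$ is identified with the left kernel of the matrix
\[
M(S)=\Bigl(\Bigl\langle u_i+\sum_js_{ij}v_j,\ Fu_l+\sum_js_{lj}^q\,Fv_j\Bigr\rangle\Bigr)_{1\leq i,l\leq m},
\]
whose entries are polynomials in the $s_{ij}$ with coefficients in $K$. By Proposition~\ref{prop:parity}(1), the rank of $M(S)$ is always at most $m-1$. Let $\Omega\subset\bA$ be the open subscheme on which it equals $m-1$. On $\Omega$ the kernel is a line bundle, so
\[
\Phi(S)=\pi(\Lambda_S\cap F\Lambda_S)
\]
defines a $K$-morphism $\Omega\to\PP(L)$. By Proposition~\ref{prop:parity}(3) and \eqref{eq:powersums}, it takes values in $X_L$.

It remains to see that $\Omega$ is nonempty and that $\Phi$ is dominant, which we may check over $k$. In standard coordinates, $\Lambda\mapsto F\Lambda$ raises the Pl\"ucker coordinates to the $q$th power, so it is a morphism of $k$-varieties. Thus the locus $\cG^\circ\subset\cG$ on which $\Lambda\cap F\Lambda$ is a line is open, we have $\Omega_k=\cG^\circ\cap\bA_k$, and $\Phi$ extends to the morphism $\cG^\circ\to X$ given by $\Lambda\mapsto\pi(\Lambda\cap F\Lambda)$.

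Let $X^\circ\subset X$ be the open subset on which $\sum y_i^{(q^2+1)/2}\neq 0$. By \eqref{eq:powersums}, a nonzero vector $z$ is admissible if and only if $\pi(z)\in X^\circ$. So $X^\circ$ is nonempty by Lemma~\ref{lem:admissible}, and it is dense by Lemma~\ref{lem:nodes}. Given $y\in X^\circ(k)$, choose $z$ with $\pi(z)=y$. Proposition~\ref{prop:prescribe} provides a Lagrangian $\Lambda$ with $\Lambda\cap F\Lambda=kz$. The reflection that negates the first standard coordinate commutes with $F$ and does not change $\pi(z)$. Applying it if necessary, we may assume by Fact~\ref{fact:standard}(3) that $\Lambda\in\cG$, and then $\Lambda\in\cG^\circ$. This shows that $\cG^\circ$ is nonempty and that its image contains $X^\circ$. As $\cG$ is irreducible, $\Omega_k$ is dense in $\cG^\circ$, and so $\Phi$ is dominant.

If $K$ is infinite, then $\Omega(K)$ is Zariski dense in $\Omega_k$, and hence $X_L(K)$ is Zariski dense in $X$. By Lemma~\ref{lem:nodes}, some point of $X_L(K)$ has distinct coordinates. Any $y\in L$ representing this point is the required generator.
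\end{proof}

\begin{remark}
The Lagrangian $\spn(1,x,\dots,x^{m-1})$ has Frobenius image
\[
f'(x)^{-(q-1)/2}\spn(1,x^q,\dots,x^{q(m-1)}).
\]
Applied to this Lagrangian, Proposition~\ref{prop:parity}(1) says that the space of solutions of \eqref{eq:linear} has odd dimension, as claimed in Section~\ref{ss:method}.
\end{remark}

\begin{remark}\label{rmk:generaltype}
Ordinary double points are canonical singularities, and the canonical sheaf of $X$ is $\mathcal O(e-n+1)$. So $X$ is of general type when $q\geq 2n-1$, and $\Phi$ is then necessarily inseparable. This is the same phenomenon as the unirationality of the Fermat surface of degree $q+1$, discovered by Shioda \cite{Shi74}. Here, however, the parametrization is defined over $K$ for every $L$, even when $p>n$.
\end{remark}

\section{Cubic Normal Forms in Characteristic Five}\label{sec:five}

We now take $p=q=5$, so that $e=3$ and $X_L$ is a cubic hypersurface. If $y$ has characteristic polynomial $T^n+a_1T^{n-1}+\dots+a_n$ and $a_1=0$, then Newton's identities give $\Tr(y^3)=-3a_3$. Thus the normal form in Theorem~\ref{thm:intro-five} is equivalent to $\Tr(y)=\Tr(y^3)=0$.

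\subsection{Existence}

As in Coray's approach to Hermite's theorem \cite{Cor87}, we take advantage of the geometry of cubics. The first of the two properties we need is well known.

\begin{lemma}\label{lem:chord}
If a cubic form $C$ over $K$ has a nontrivial zero over a quadratic extension $K(\theta)$, then it has a nontrivial zero over $K$.
\end{lemma}

\begin{proof}
Write the zero as $u+\theta v$ with $u$ and $v$ defined over $K$. If $u$ and $v$ are linearly dependent, the zero is proportional to a vector defined over $K$. Otherwise, either $C(v)=0$ or $C(u+Tv)\in K[T]$ has degree $3$. In the latter case this polynomial is divisible by the minimal polynomial of $\theta$, so it has a root $t\in K$, and $u+tv$ is a nontrivial zero.
\end{proof}

\begin{theorem}[{Koll\'ar \cite[Theorem 2]{Kol02}}]\label{thm:kollar}
Let $Y$ be an irreducible cubic hypersurface of dimension at least $2$ over a perfect field, and suppose that $Y$ is not a cone. If $Y$ has a rational point, then $Y$ is unirational over that field.
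\end{theorem}

\begin{proposition}\label{prop:point}
Let $K$ have characteristic $5$, and let $L/K$ be a separable extension whose degree $n\geq 6$ satisfies \eqref{eq:classes}. Then $X_L(K)\neq\emptyset$.
\end{proposition}

\begin{proof}
If $5\mid n$, then $y=1$ is a solution. If $n\equiv 2\pmod 4$, then Proposition~\ref{prop:parity}, applied to the Lagrangian $\spn(1,x,\dots,x^{n/2-1})$ in the proof of Theorem~\ref{thm:unirational}, gives a solution by \eqref{eq:powersums}.

The remaining classes are $n\equiv 11,13,17,19\pmod{20}$. Here we use the space $L^0$ of Example~\ref{ex:tracezero}, of dimension $2m=n-1$. Since $-1$ is a square in $\FF_5$, formula \eqref{eq:sign-odd} reads $\varepsilon(L^0)=(-1)^m\chi(n)$. If $n\equiv 11$ or $19\pmod{20}$, then $m$ is odd and $\chi(n)=1$. If $n\equiv 13$ or $17\pmod{20}$, then $m$ is even and $\chi(n)=-1$. In all four cases $\varepsilon(L^0)=-1$.

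Diagonalize the form on $L^0$, with entries $c_1,\dots,c_{2m}$, and let $K'$ be obtained from $K$ by adjoining square roots of $-c_{2i-1}c_{2i}$ for $1\leq i\leq m$. Then $L^0\otimes_KK'$ contains a Lagrangian. By parts (1) and (3) of Proposition~\ref{prop:parity}, there is a nonzero $z\in L^0\otimes_KK'$ with
\[
\Tr(z^2)=\ip{z}{z}=0,\qquad \Tr(z^6)=\ip{z}{Fz}=0.
\]
The algebra $L\otimes_KK'$ is reduced, so $y=z^2$ is nonzero and defines a point of $X_L(K')$. Since $K'/K$ is a tower of quadratic extensions, we conclude by repeatedly applying Lemma~\ref{lem:chord} to the cubic form $\Tr(y^3)$ on $L^0$.
\end{proof}

\begin{theorem}\label{thm:five}
Let $K$ have characteristic $5$, and let $L/K$ be a separable extension whose degree $n\geq 6$ satisfies \eqref{eq:classes}. Then $L$ has a generator $y$ with $\Tr(y)=\Tr(y^3)=0$.
\end{theorem}

\begin{proof}
For finite $K$ this is Proposition~\ref{prop:finite}, so assume that $K$ is infinite. Let $K'\subset k$ be the perfect closure of $K$. By Lemma~\ref{lem:nodes} and Proposition~\ref{prop:point}, Theorem~\ref{thm:kollar} applies to $X_L$ over $K'$. Hence $X_L(K')$ is Zariski dense in $X$, and there is an element $y'\in L\otimes_KK'$ with distinct coordinates and $\Tr(y')=\Tr(y'^3)=0$. For large $j$, the element $y=(y')^{5^j}$ lies in $L$. Its coordinates are still distinct, so it generates $L$. The traces of $y$ and $y^3$ are the $5^j$th powers of those of $y'$ and $y'^3$, so they vanish.
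\end{proof}

\subsection{The Remaining Residue Classes}

The powers of $3$ run periodically through the classes $1,3,9,7$ modulo $20$, and the integers $4\cdot 3^b$ run periodically through $4,12,16,8$. These are exactly the eight classes missing from \eqref{eq:classes}, so the next theorem completes the proof of Theorem~\ref{thm:intro-five}. The obstruction is Reichstein's \cite{Rei99}. We include the argument because it is sensitive to the characteristic, as the degree $82=3^4+1$ shows.

\begin{theorem}\label{thm:sharp}
Let $n=3^a$ with $a\geq 2$, or let $n=4\cdot 3^b$ with $b\geq 1$. There is a separable field extension of degree $n$ in characteristic $5$ that contains no nonzero $y$ with $\Tr(y)=\Tr(y^3)=0$.
\end{theorem}

\begin{proof}
Let $K=\FF_5(t_1,\dots,t_r)$, and for $I\subset\{1,\dots,r\}$ let $L_I=K(t_i^{1/3}:i\in I)$. Order $\QQ^r$ lexicographically. The \emph{leading term} of a nonzero polynomial in the $t_i^{1/3}$ is its term $\alpha t^\gamma$ of smallest exponent, and we extend this notion multiplicatively to rational functions. The exponent $\gamma$ defines a valuation $v$.

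The field $L_I$ has a $K$-basis consisting of the monomials $t^{j/3}$ for $j\in\{0,1,2\}^I$. Their valuations are distinct modulo $\ZZ^r$, and all of them other than $1$ have trace zero. So if $u=\sum_jc_jt^{j/3}$ has $v(u)\in\ZZ^r$, then $u$ and $c_0$ have the same leading term, while $\Tr(u)=3^{|I|}c_0$. We obtain:
\begin{equation}\label{eq:leading}
\text{if $u\in L_I$ has leading term $\alpha t^\gamma$ with $\gamma\in\ZZ^r$, then $\Tr(u)$ has leading term $3^{|I|}\alpha t^\gamma$.}
\end{equation}
This applies to $u^3$ for every nonzero $u\in L_I$. Thus $\Tr(u^3)$ is nonzero, of valuation $3v(u)$. Taking $|I|=r=a$ settles the case $n=3^a$.

Now let $n=3^{b+1}+3^b$. Take $r=2b+1$, choose disjoint sets $I$ and $J$ of sizes $b+1$ and $b$, and let $E=L_I\times L_J$. We claim that $X_E(K)=\emptyset$. Suppose that $y=(u,u')\neq 0$ satisfies $\Tr(y)=\Tr(y^3)=0$. The relation $\Tr(u^3)+\Tr(u'^3)=0$ forces $u$ and $u'$ to be nonzero, with a common valuation $\gamma$. As $I$ and $J$ are disjoint, $\gamma\in\ZZ^r$. Let $\alpha t^\gamma$ and $\beta t^\gamma$ be the leading terms of $u$ and $u'$. By \eqref{eq:leading}, the two equations imply
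\[
3\alpha+\beta=0,\qquad 3\alpha^3+\beta^3=0.
\]
Hence $24\alpha^3=0$, which is impossible for $\alpha\in\FF_5^\times$. This proves the claim.

Finally, we pass from the algebra $E$ to a field. Let $K_n=\FF_5(a_1,\dots,a_n)$ and $L_n=K_n[x]/(x^n+a_1x^{n-1}+\dots+a_n)$, where the $a_i$ are indeterminates. Let $U\subset\bA^n_{\FF_5}$ be the open subset parametrizing separable monic polynomials of degree $n$. Writing $\Tr(y)$ and $\Tr(y^3)$ in the basis $1,x,\dots,x^{n-1}$ defines a closed subscheme $\cX\subset U\times\PP^{n-1}$ with generic fiber $X_{L_n}$. As $K$ is infinite, the \'etale algebra $E$ is generated by one element, so $X_E$ is the fiber of $\cX$ over some $P\in U(K)$.

Suppose that $X_{L_n}$ has a $K_n$-point. Then it also has a point over $K(a_1,\dots,a_n)$, the function field of $U_K$. The local ring of $U_K$ at $P$ is regular with residue field $K$, so it is dominated by a valuation ring of this function field with residue field $K$. By the valuative criterion of properness, the point specializes to a $K$-point of $X_E$, contradicting the claim. Thus $L_n/K_n$ is the required extension.
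\end{proof}

\appendix

\section{Finite fields}\label{app:finite}

Over a finite field, a standard character sum estimate gives the cubic normal form with no congruence condition on $n$.

\begin{proposition}\label{prop:finite}
Let $K$ be a finite field of characteristic $5$ and let $L/K$ have degree $n\geq 6$. Then $L$ has a generator $y$ with $\Tr(y)=\Tr(y^3)=0$.
\end{proposition}

\begin{proof}
Let $Q=\#K$ and let $\psi$ be a nontrivial additive character of $K$. The number of solutions $y\in L$ is
\[
\nu=Q^{-2}\sum_{a,b\in K}\ \sum_{y\in L}\psi\bigl(\Tr(ay+by^3)\bigr).
\]
The inner sum is $Q^n$ if $a=b=0$, and it is $0$ if $b=0$ and $a\neq 0$. If $b\neq 0$, its absolute value is at most $2Q^{n/2}$ by Weil's bound \cite{Wei48}. Hence $\nu\geq Q^{n-2}-2Q^{n/2}$. Since $Q^{n/2-2}\geq 5$, this is at least $3Q^{n/2}$. On the other hand, the number of elements that do not generate $L$ is at most $\sum_{1\leq d\leq n/2}Q^d<2Q^{n/2}$.
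\end{proof}

\end{document}
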